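\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\mc}{-\!\!\!\!\circ\!\!\!\!-}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Water-Filling Formula for the Communication\\ Needed to Attain Secret Key Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals with correlated observations can agree, by public discussion, on a secret key whose rate is their mutual information. We determine the least rate of discussion needed for this, with no limit on the number of rounds, for almost every source on every pair of finite alphabets. The answer is a single-letter formula: a one-dimensional integral of the value of a convex matrix scaling problem. It is exact whenever the joint pmf has no singular $2\times2$ submatrix with positive entries, and so solves for all such sources a problem left open by Tyagi. If the pmf also has full support, then either one or two messages attain the optimum, or no finite number does and $r$ messages exceed it by $\Theta(r^{-2})$. Explicit tests separate these cases. For arbitrary finite sources we give a necessary and sufficient condition for one message to be optimal. This condition shows that some restriction on the source is unavoidable: the minimum rate is NP-hard to approximate over all sources, whereas our formula can be evaluated in polynomial time.
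\end{abstract}

\section{Introduction}
Suppose that two terminals observe independent and identically distributed (i.i.d.) copies of finite-valued random variables (rvs) $X$ and $Y$. They talk over a noiseless public channel in order to agree on a secret key (SK) that is nearly independent of what they have said. The largest SK rate is $I(X\wedge Y)$ \cite{Mau93,AC93}. Csisz\'ar and Narayan \cite{CN04} asked for the least rate of communication $R_{SK}$ with which this rate can be reached.

Tyagi \cite{Tya13} showed that $R_{SK}=CI_i(X\wedge Y)-I(X\wedge Y)$, where $CI_i$ is an interactive version of Wyner's common information \cite{Wyn75}. He expressed the optimum over $r$ rounds through $r$ auxiliary rvs. The quantity $R_{SK}$ is the limit of these expressions, and he left open the following question:\\
{\it Can $R_{SK}$ be written in single-letter form, with no limit over the number of rounds?}

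We give such a form for every source outside an explicit set of measure zero. For $\lambda>0$, let
\begin{equation}\label{e:Gintro}
G(\lambda)=\min_{u\ge0,\,v\ge0}\Big\{\E\big[e^{-u_X-v_Y}\big]+\lambda\sum_xu_x+\lambda\sum_yv_y\Big\}.
\end{equation}
Our main result is that, in nats,
\begin{equation}\label{e:intro}
R_{SK}=\int_0^1\frac{G(\lambda)}{\lambda}\,d\lambda-2-I(X\wedge Y)
\end{equation}
whenever the joint probability mass function (pmf), viewed as a matrix, has no singular $2\times 2$ submatrix with positive entries. The alphabets are arbitrary finite sets. The optimal protocol is read off from the minimizers in (\ref{e:Gintro}).

We also determine what interaction contributes. For these sources it replaces a minimum of two conditional entropies, up to one nat, by the expected minimum of the two conditional self-informations. For full-support sources of this kind we find the exact number of messages needed, which is always $1$, $2$ or infinite. For every finite source, with no exceptions, we characterize when one message is optimal.

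The closest earlier work is by Liu, Cuff and Verd\'u \cite{LCV17}. Following Ma and Ishwar \cite{MI13}, they described $R_{SK}$ by an infinite alternation of concave envelopes. They also settled a conjecture of \cite{Tya13} by showing that one message is optimal for dependent binary rvs exactly when $P_{Y|X}$ or $P_{X|Y}$ is a binary symmetric channel. Our result evaluates their envelope. Separations between numbers of rounds were proved in \cite{BGGS19,GS20}, for sources whose alphabets grow with the number of rounds; see \cite{STW20} for a survey. In the related problem of function computation, the infinite-round optimum can be approximated by an algorithm \cite{BS16}, and exact solutions are known for the AND of bits \cite{MI13,BGPW13,FHLY17}.

Our protocol is a many-symbol version of the ``buzzer'' protocol for AND of Braverman, Garg, Pankratov and Weinstein \cite{BGPW13}. The idea of obtaining an $r^{-2}$ bound from a cubic loss in each round is also theirs. The new ingredients are the scaling problem (\ref{e:Gintro}), which tells each symbol when to buzz, and a converse that works on all alphabets. The converse combines the lattice method of Topkis \cite{Top78} with the fact, due to Choquet \cite{Cho54} and K\"onig \cite{Kon03}, that a homogeneous supermodular function is concave.

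Section \ref{s:def} recalls the model. Section \ref{s:wf} introduces the scaling problem and explains why it appears. The formula is proved in Section \ref{s:main}. Section \ref{s:int} treats the role of interaction and gives examples, and Section \ref{s:disc} discusses extensions and what remains open.

\noindent{\it Notation.} Logarithms are natural, and $\eta(t)=-t\log t$. The source pmf $P$ is a matrix with rows indexed by $\cX$ and columns by $\cY$. Its marginals are assumed positive, and $N=\max\{|\cX|,|\cY|\}$. For a nonnegative matrix $\mu$, the vectors of row and column sums are $\mu_X$ and $\mu_Y$, and $|\mu|$ is the total mass. For vectors $a$ and $b$, the matrix $a\mu b$ has entries $a_x\mu_{xy}b_y$; thus $a\mu$ is a row scaling of $\mu$. Inequalities, maxima, minima and exponentials of vectors and matrices are entrywise. The all-ones vector is $\one$.

\section{Secret Keys, Protocols and Interactive Common Information}\label{s:def}
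Terminals $\cX$ and $\cY$ observe $X^n$ and $Y^n$ and send $r$ messages in turn. Each message depends on the sender's observation and the earlier messages. We let either terminal begin.

\begin{definition}
The rate $R^r_{SK}$ is the infimum of all $R$ with the following property. For every $\epsilon>0$ there exist $n$, an $r$-message communication $\mathbf F$ taking at most $e^{n(R+\epsilon)}$ values, and a function $K$ of $(X^n,Y^n)$, such that each terminal can recover $K$ with error probability at most $\epsilon$, and
\[
I(K\wedge\mathbf F)\le n\epsilon,\qquad H(K)\ge n\big(I(X\wedge Y)-\epsilon\big).
\]
We put $R_{SK}=\lim_r R^r_{SK}$.
\end{definition}

\begin{definition}
An \emph{$r$-round protocol} is a sequence $\Pi=(U_1,\dots,U_r)$ of finite-valued rvs that satisfy, alternately in $k$,
\[
U_k\mc (X,U^{k-1})\mc Y\qquad\text{and}\qquad U_k\mc (Y,U^{k-1})\mc X .
\]
It is \emph{decorrelating} if $X\mc\Pi\mc Y$. Let $CI_i^r$ be the minimum of $I(X,Y\wedge\Pi)$ over decorrelating $r$-round protocols, and let $CI_i=\lim_rCI_i^r$.
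\end{definition}

Call $P$ \emph{reduced} if no two rows and no two columns are proportional. Merging proportional rows and columns amounts to replacing $X$ and $Y$ by their minimal sufficient statistics.

\begin{theorem}[\cite{Tya13}]\label{t:tyagi}
For every $r$, $R^r_{SK}=CI^r_i-I(X\wedge Y)$, and hence $R_{SK}=CI_i-I(X\wedge Y)$. These quantities are unchanged when proportional rows or columns are merged. For a reduced source, $CI_i^1=\min\{H(X),H(Y)\}$.
\end{theorem}

The \emph{state} after the messages $u^k$ is the matrix with entries $\mathbb P(X=x,Y=y,U^k=u^k)$. A message from $\cX$ splits a state $\mu$ into states $a^j\mu$, where $a^j\ge0$ and $\sum_ja^j=\one$. A message from $\cY$ does the same with columns. So every state has the form $aPb$.

\begin{definition}
A nonempty set $A\times B\subseteq\cX\times\cY$ is a \emph{product rectangle} if the restriction of $P$ to it has positive entries and rank one. Let $k(P)$ be the largest value of $\min\{|A|,|B|\}$ over product rectangles. The source is \emph{nondegenerate} if $k(P)=1$, that is, if no $2\times2$ submatrix with positive entries is singular.
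\end{definition}

Every nonzero final state of a decorrelating protocol has rank one and the form $aPb$. Its support is therefore a product rectangle.

Degenerate pmfs lie on finitely many quadrics, so almost every source is nondegenerate. Explicit examples are all dependent binary sources, all sources whose support contains no $2\times2$ rectangle, and all quantizations of correlated Gaussian rvs into intervals (by strict total positivity of the density, after a sign change if necessary).

\section{Relation between Interactive Common Information and Matrix Scaling}\label{s:wf}
For a nonnegative matrix $\mu$ and $\lambda>0$, define
\begin{equation}\label{e:G}
G_\mu(\lambda)=\min_{u\ge0,\,v\ge0}\Big\{\sum_{x,y}\mu_{xy}e^{-u_x-v_y}+\lambda\sum_xu_x+\lambda\sum_yv_y\Big\}.
\end{equation}
The objective is convex and coercive. Hence $(u,v)\ge0$ is a minimizer if and only if $\nu=e^{-u}\mu e^{-v}$ satisfies
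\begin{equation}\label{e:kkt}
\nu_X(x)\le\lambda\ \text{ with equality if } u_x>0,\qquad
\nu_Y(y)\le\lambda\ \text{ with equality if } v_y>0 .
\end{equation}
This is a version of Sinkhorn scaling \cite{SK67} with inequality constraints: rows and columns are scaled down until none has sum above the water level $\lambda$. By strict convexity of the exponential, all minimizers give the same $\nu$. For $\mu=P$, write $m(\lambda)=|\nu|$ for the mass that remains.

\begin{definition}
For a pmf $P$ on $\cX\times\cY$,
\begin{equation}\label{e:Phi}
\Phi(P)=\int_0^1\frac{G_P(\lambda)}{\lambda}\,d\lambda-2=\int_0^1\frac{m(\lambda)}{\lambda}\,d\lambda-1 .
\end{equation}
\end{definition}
The two forms agree. Indeed, $G_P$ is concave in $\lambda$ with supergradient $\sum u_x+\sum v_y$, and $G_P(0+)=0$ and $G_P(1)=1$. So $\sum u_x+\sum v_y$ integrates to $1$ over $(0,1)$.

The following picture motivates (\ref{e:Phi}); the proofs do not rely on it. For a nondegenerate source, a decorrelating protocol can end only when $X$ or $Y$ has been revealed. Likely symbols are the cheapest to reveal. So let the level $\lambda$ fall continuously from $1$ to $0$, and let a symbol announce itself at a random time, at just the rate that keeps its row or column sum from exceeding $\lambda$. As long as both terminals are silent, the state is the matrix $\nu$ in (\ref{e:kkt}). An announcement at level $\lambda$ accounts for $\log(1/\lambda)-1$ nats, and averaging gives (\ref{e:Phi}).

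Two things need proof. The minimizers must be monotone in $\lambda$, since otherwise the announcement rates would be negative. And no protocol may gain by exchanging partial information before a symbol is revealed. Both facts will follow from one rearrangement inequality.

\section{Main Results}\label{s:main}

\begin{theorem}\label{t:main}
There is an absolute constant $c$ such that, for every finite source and every $r\ge1$,
\begin{equation}\label{e:main}
\Phi(P)-\log k(P)\ \le\ CI_i\ \le\ CI_i^r\ \le\ \Phi(P)+\frac{c\,(1+\log N)^3}{r^2}.
\end{equation}
In particular, every nondegenerate source has
\[
CI_i=\Phi(P),\qquad R_{SK}=\Phi(P)-I(X\wedge Y).
\]
\end{theorem}

\begin{remark*}
The function $G_P(\lambda)/\lambda$ is nonincreasing and is at most $N(1+\log(1/\lambda))$ on $(0,1]$. So a Riemann sum with $\mathrm{poly}(N,1/\epsilon)$ terms gives $\Phi(P)$ to within $\epsilon$. Each term is a convex minimization over the box $0\le u,v\le\log(1/\lambda)$. Thus $\Phi(P)$ can be evaluated in time polynomial in the input length and $1/\epsilon$.
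\end{remark*}

One message costs $\min\{H(X|Y),H(Y|X)\}$ for a reduced source. With interaction, the minimum moves inside the expectation.

\begin{corollary}
For a nondegenerate source,
\[
-\log2\ \le\ R_{SK}-\E\min\Big\{\log\frac1{P_{X|Y}(X|Y)},\ \log\frac1{P_{Y|X}(Y|X)}\Big\}\ \le\ 1 .
\]
\end{corollary}

We need three lemmas. They and the corollary are proved in the Appendix. For a nonzero matrix $\mu\ge0$, let
\[
V(\mu)=|\mu|\,\big[H(\mu/|\mu|)-\Phi(\mu/|\mu|)\big],
\]
where $H$ is the joint entropy, and let $V(0)=0$. Clearly $V(t\mu)=tV(\mu)$ for $t\ge0$.

\begin{lemma}\label{l:basic}
The function $\Phi$ is continuous on the set of all pmfs on $\cX\times\cY$, and $0\le\Phi\le\min\{H(X),H(Y)\}$. For every $\Lambda\ge|\mu|>0$,
\begin{equation}\label{e:V}
V(\mu)=\sum_{x,y}\eta(\mu_{xy})+(2+\log\Lambda)|\mu|-\int_0^\Lambda\frac{G_\mu(\lambda)}{\lambda}\,d\lambda .
\end{equation}
\end{lemma}

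\begin{lemma}\label{l:lattice}
(i) For a matrix $\mu\ge0$ and vectors $a,a'\ge0$, put $\overline a=\max(a,a')$ and $\underline a=\min(a,a')$. Then, for all $\lambda>0$,
\begin{equation}\label{e:Gamma}
\Gamma(\lambda):=G_{a\mu}(\lambda)+G_{a'\mu}(\lambda)-G_{\overline a\mu}(\lambda)-G_{\underline a\mu}(\lambda)\ \ge\ 0 .
\end{equation}
(ii) For $\mu=P$, minimizers $(u(\lambda),v(\lambda))$ in (\ref{e:G}) can be chosen so that $u(1)=v(1)=0$ and, for $0<\lambda<\lambda'\le1$,
\[
0\le u(\lambda)-u(\lambda')\le\log\frac{\lambda'}\lambda,\qquad
0\le v(\lambda)-v(\lambda')\le\log\frac{\lambda'}\lambda .
\]
\end{lemma}

\begin{lemma}[\cite{Cho54,Kon03}]\label{l:choquet}
Let $f$ be continuous on the nonnegative orthant, positively homogeneous of degree one, and supermodular, that is, $f(\overline a)+f(\underline a)\ge f(a)+f(a')$. Then $f$ is concave.
\end{lemma}

\subsection{Proof of Theorem \ref{t:main}: Converse}
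Fix a matrix $\mu\ge0$ and put $f(a)=V(a\mu)$. Apply (\ref{e:V}) with one large $\Lambda$ to the four matrices in (\ref{e:Gamma}). The first two terms of (\ref{e:V}) are sums of functions of single coordinates $a_x$, so they cancel. We are left with
\begin{equation}\label{e:super}
f(\overline a)+f(\underline a)-f(a)-f(a')=\int_0^\infty\frac{\Gamma(\lambda)}{\lambda}\,d\lambda\ \ge\ 0 .
\end{equation}
By Lemma \ref{l:choquet}, $f$ is concave. Being homogeneous, it is superadditive, so
\begin{equation}\label{e:split}
V(\mu)\ge\sum_jV(a^j\mu)\qquad\text{whenever }a^j\ge0,\ \ \textstyle\sum_ja^j=\one .
\end{equation}
The definition of $V$ is symmetric in rows and columns, so the same holds for column splits.

Thus no message increases the sum of $V$ over the current states. This sum starts at $H(X,Y)-\Phi(P)$ and ends at $H(X,Y|\Pi)-\E\,\Phi(P_{XY|\Pi})$. Hence every protocol satisfies
\begin{equation}\label{e:key}
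I(X,Y\wedge\Pi)\ \ge\ \Phi(P)-\E\,\Phi(P_{XY|\Pi}).
\end{equation}
If $\Pi$ is decorrelating, each $P_{XY|\Pi=\pi}$ is supported on a product rectangle. One of its marginals then has entropy at most $\log k(P)$, and $\Phi(P_{XY|\Pi=\pi})\le\log k(P)$ by Lemma \ref{l:basic}. This proves the first inequality in (\ref{e:main}). \qed

\subsection{Proof of Theorem \ref{t:main}: Achievability}
Call a protocol a \emph{race} if, in each round, the speaker either announces its symbol or passes. After an announcement all further messages are constant, and in the last round the speaker must announce. Every race is decorrelating.

A race has a simple cost formula. Consider the state in which all messages so far are passes. Suppose that a round lowers the sum of one of the speaker's rows (or columns) from $z$ to $z'$, and let $q$ be that row, normalized. Then $\sum\eta(\mu_{xy})$ falls by $\eta(z)-\eta(z')+(z-z')H(q)$. The corresponding announcement contributes $(z-z')H(q)$ to $H(X,Y|\Pi)$. Summing over all rounds and all symbols of the speaker gives
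\begin{equation}\label{e:race}
I(X,Y\wedge\Pi)=\sum\big[\eta(z)-\eta(z')\big].
\end{equation}

\emph{The protocol.} Put $p=3+\log N$. If $r<e(p+1)$, the last bound in (\ref{e:main}) follows from $CI_i^r\le\log N$ and $\Phi\ge0$. So assume $r\ge e(p+1)$. Let $L=r-1$ and
\[
\lambda_k=\Big(1-\frac{k}{r+p}\Big)^p,\qquad -1\le k\le L .
\]
Take the minimizers from Lemma \ref{l:lattice}(ii). Set $(u^0,v^0)=(0,0)$ and, for $1\le k\le L$,
\[
(u^k,v^k)=\begin{cases}(u(\lambda_k),\,v^{k-1}),&k\text{ odd},\\ (u^{k-1},\,v(\lambda_k)),&k\text{ even}.\end{cases}
\]
In an odd round $k\le L$, terminal $\cX$ holding $x$ passes with probability $\exp(u_x^{k-1}-u_x^k)$, which is at most $1$ by the lemma. Terminal $\cY$ uses $v$ in the same way in even rounds. The state after $k$ passes is $e^{-u^k}Pe^{-v^k}$. Let $m_k$ be its mass, and let $w_k=\sum_xu^k_x+\sum_yv^k_y$.

\emph{Its cost.} Since $\log(\lambda_k/t)\le\lambda_k/t-1$, each term of (\ref{e:race}) from a round $k\le L$ satisfies
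\[
\eta(z)-\eta(z')=\int_{z'}^z\Big(\log\frac1t-1\Big)dt\le(z-z')\Big(\log\frac1{\lambda_k}-2\Big)+\lambda_k\log\frac z{z'} .
\]
So round $k$ costs at most $(m_{k-1}-m_k)(\log(1/\lambda_k)-2)+\lambda_k(w_k-w_{k-1})$. Summation by parts gives
\begin{equation}\label{e:parts}
I(X,Y\wedge\Pi)\le\sum_{k=0}^{L-1}\int_{\lambda_{k+1}}^{\lambda_k}\frac{m_k+\lambda w_k}{\lambda}\,d\lambda+\lambda_Lw_L-2+\sum_zz\Big(2+\log\frac{\lambda_L}z\Big),
\end{equation}
where $z$ runs over the last speaker's row or column sums in the state after $L$ passes.

Each term of the last sum is at most $e\lambda_L$. Because $(p+1)/r\le1/e$, that sum is at most
\[
eN\lambda_L\le eN\,e^{-(p-2)}\Big(\frac{p+1}r\Big)^2=\Big(\frac{p+1}r\Big)^2 .
\]
For $\lambda\le\lambda_L$, monotonicity gives $G_P(\lambda)/\lambda\ge w_L$. Hence $\lambda_Lw_L\le\int_0^{\lambda_L}G_P(\lambda)\,d\lambda/\lambda$.

Now let $\lambda\in[\lambda_{k+1},\lambda_k]$ with $k\le L-1$. Let $\nu$ be the optimal matrix at level $\lambda$, and put
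\[
\Delta_{xy}=u_x(\lambda)-u_x^k+v_y(\lambda)-v_y^k .
\]
If $u_x(\lambda)>u^k_x$, then $\nu_X(x)=\lambda$ by (\ref{e:kkt}), and similarly for columns. Therefore
\[
m_k+\lambda w_k-G_P(\lambda)=\sum_{x,y}\nu_{xy}\big(e^{\Delta_{xy}}-1-\Delta_{xy}\big).
\]
Put $j=r+p-k$, so that $j\ge p+2$ and $j\ge r\lambda^{1/p}$. By Lemma \ref{l:lattice}(ii),
\[
0\le\Delta_{xy}\le2\log\frac{\lambda_{k-1}}{\lambda_{k+1}}\le\frac{4p}{j-1}\le\min\Big\{4,\ \frac{8p}{r}\lambda^{-1/p}\Big\}.
\]
Also $|\nu|\le\min\{1,N\lambda\}$. Substituting these bounds in (\ref{e:parts}),
\[
I(X,Y\wedge\Pi)\le\Phi(P)+\frac{(p+1)^2}{r^2}+\frac{32e^4p^2}{r^2}\int_0^1\min\{1,N\lambda\}\,\lambda^{-1-2/p}\,d\lambda .
\]
The integral is at most $N^{2/p}(3+p/2)\le e^2(3+p/2)$. This proves the last inequality in (\ref{e:main}). \qed

\section{When does interaction help, and how many rounds are needed?}\label{s:int}

\subsection{Optimality of one message}
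The next result holds for every finite source, degenerate or not. For a product rectangle, define
\[
S(A,B)=\sum_{x\in A}\sum_{y\in B}P_{Y|X}(y|x).
\]

\begin{theorem}\label{t:one}
We have $CI_i=H(X)$ if and only if
\begin{equation}\label{e:crit}
S(A,B)\le1\quad\text{for every product rectangle }A\times B.
\end{equation}
If some product rectangle has $S=S(A,B)>1$, then, with $\theta=\min_xP_X(x)$,
\begin{equation}\label{e:gain}
CI^3_i\le H(X)-\frac\theta4\big(\min\{1,\log S\}\big)^2 .
\end{equation}
Consequently, a reduced source has $R_{SK}=R^1_{SK}$ if and only if (\ref{e:crit}) holds either as stated or with $X$ and $Y$ interchanged. Otherwise $R_{SK}^3<R_{SK}^1$.
\end{theorem}

\begin{remark*}
By Theorem \ref{t:tyagi}, the restriction to reduced sources loses nothing. For a nondegenerate source, (\ref{e:crit}) says that $\sum_xP_{Y|X}(y|x)\le1$ for every $y$. For binary rvs this is the criterion of \cite{LCV17}.
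\end{remark*}

\noindent{\it Proof.} Write $W=P_{Y|X}$. Every protocol satisfies
\begin{equation}\label{e:excess}
I(X,Y\wedge\Pi)-H(X)=\E\log\frac{P_{XY|\Pi}(X,Y|\Pi)}{W(Y|X)} .
\end{equation}
By the log-sum inequality, the conditional mean of this logarithm, given a final state with support $A\times B$, is at least $-\log S(A,B)$. So (\ref{e:crit}) implies $CI_i\ge H(X)$. The reverse inequality always holds.

Now suppose $S=S(A,B)>1$, and put $\epsilon=\frac12\min\{1,\log S\}$. Use the following protocol.
\begin{enumerate}
\item If $x\in A$, terminal $\cX$ passes with probability $\theta/P_X(x)$. In all other cases it announces $x$.
\item After a pass, if $y\in B$, terminal $\cY$ ends the protocol with probability $\epsilon$.
\item If the protocol has not ended, terminal $\cX$ announces $x$.
\end{enumerate}
The state in which $\cY$ ends the protocol is $\theta\epsilon W$ restricted to $A\times B$. It has rank one, so the protocol is decorrelating. This state contributes $-\theta\epsilon S\log S$ to (\ref{e:excess}). Announcements in step 1 contribute zero. With $q_x=W(B|x)$, the announcement of $x\in A$ in step 3 contributes
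\[
\theta\big[q_x(1-\epsilon)\log(1-\epsilon)-(1-\epsilon q_x)\log(1-\epsilon q_x)\big]\le\theta q_x\epsilon^2,
\]
because $-t\le(1-t)\log(1-t)\le-t+t^2$. Since $\sum_{x\in A}q_x=S$, the total is at most $-\theta S\epsilon(\log S-\epsilon)\le-\theta\epsilon^2$. This is (\ref{e:gain}). The last two assertions follow from $CI_i^1=\min\{H(X),H(Y)\}$. \qed

Theorem \ref{t:one} shows that no efficiently computable formula covers all sources, unless $\mathrm P=\mathrm{NP}$. We reduce from the maximum edge biclique problem, which Bruno and Vaccaro \cite{BV26} recently used to prove hardness of Wyner's common information.

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, no algorithm approximates $R_{SK}$ within $\epsilon$, for all rational pmfs, in time polynomial in the input length and $1/\epsilon$.
\end{corollary}

\noindent{\it Proof.} It is NP-complete to decide whether a bipartite graph contains a biclique with at least $K$ edges \cite{Pee03}. We may assume that all degrees lie between $1$ and $K-1$, and that the graph has at least $K$ edges. Let $X$ be uniform on the left vertices. Put $P_{Y|X}(y|x)=1/(K-\frac12)$ for each edge $xy$, and give the remaining probability to a new symbol used only by $x$.

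The product rectangles with at least two rows are exactly the bicliques with at least two left vertices, and they have $S(A,B)=|A||B|/(K-\frac12)$. If no biclique has $K$ or more edges, then $R_{SK}=H(X|Y)$. Otherwise some rectangle has $\log S\ge1/(4K)$, and (\ref{e:gain}) gives $R_{SK}\le H(X|Y)-1/(64K^2|\cX|)$. \qed

\subsection{One, two, or infinitely many messages}

\begin{theorem}\label{t:rounds}
Let $P$ be nondegenerate with all entries positive, and let $|\cX|,|\cY|\ge2$. In the conditions below, $X$ and $Y$ may be interchanged.
\begin{enumerate}
\item[(a)] If $\sum_xP_{Y|X}(y|x)\le1$ for all $y$, then $R_{SK}^1=R_{SK}$.
\item[(b)] If the condition in (a) fails in both directions, but some $\lambda^*>0$ satisfies
\[
\sum_x\min\{P_X(x),\lambda^*\}\,P_{Y|X}(y|x)=\lambda^*\quad\text{for all }y,
\]
then $R^1_{SK}>R^2_{SK}=R_{SK}$.
\item[(c)] In every other case there are $c_1,c_2>0$, depending only on $P$, such that
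\[
c_1r^{-2}\le R^r_{SK}-R_{SK}\le c_2r^{-2}\quad\text{for all }r\ge1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
If $|\cX|=|\cY|$, summing over $y$ shows that the displayed conditions in (a) and (b) each force the channel to be doubly stochastic. So almost every source on two alphabets of equal size needs infinitely many rounds.
\end{remark*}

For (c) we need a quantitative form of (\ref{e:split}). Let $\sR\mu$ be obtained from $\mu$ by dividing each row whose sum exceeds $1$ by that sum. Define $\sC\mu$ in the same way for columns. For positive matrices put $d(\xi,\xi')=\max_{x,y}|\log(\xi_{xy}/\xi'_{xy})|$.

A \emph{corner} is a positive matrix whose largest row sum and largest column sum both equal $1$. A state $\mu$ is \emph{attached} to a corner $\kappa$ if $\kappa=\sR(t\mu)$ or $\kappa=\sC(t\mu)$ for some $t>0$. Such a state is necessarily positive. Informally, $\kappa$ is the rescaled state at the moment when the second terminal joins the race. Given $x_0$, $y_0$ and $0<\gamma<1/2$, call $\kappa$ \emph{$\gamma$-regular} if all its entries are at least $\gamma$ and $\kappa_X(x_0),\kappa_Y(y_0)\le1-\gamma$.

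For a positive state $\mu$, fix a supergradient $\ell$ at $\one$ of the concave function $f(a)=V(a\mu)$, and put
\[
D(a)=\ell\cdot a-f(a).
\]
By homogeneity, $D\ge0$ and $D(\one)=0$. So the slack in (\ref{e:split}) equals $\sum_jD(a^j)$. The next lemma, proved in the Appendix, says that moving the corner by an amount of order $h$ causes a slack of order $h^3$.

\begin{lemma}\label{l:step}
Let $\mu$ be attached to a $\gamma$-regular corner $\kappa$. Let $\mu'=a\mu$, where $a\ge0$ and $a_{x_0}>0$. Then there is $h\in[0,\gamma^3/8]$ such that
\[
D(a)\ge\frac{(\gamma h)^3}{24}\,\mu'_{x_0y_0},
\]
and such that, if $h<\gamma^3/8$, then $\mu'$ is attached to a corner $\kappa'$ with $d(\kappa,\kappa')\le20h/\gamma^2$. The same holds for column scalings.
\end{lemma}

\noindent{\it Proof of Theorem \ref{t:rounds}.} The source is reduced. So Theorem \ref{t:one} gives (a) and the strict inequality in (b).

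For the rest of (b), put $u_x(\lambda)=\log^+(P_X(x)/\lambda)$. By (\ref{e:kkt}), the pair $(u(\lambda),0)$ is a minimizer for $\lambda\ge\lambda^*$, and the pair $(u(\lambda^*),\log(\lambda^*/\lambda)\one)$ is a minimizer for $\lambda\le\lambda^*$. So $m(\lambda)$ equals $\sum_x\min\{P_X(x),\lambda\}$ in the first range and $|\cY|\lambda$ in the second. Integrating,
\[
\Phi(P)=\sum_xP_X(x)\log\frac1{\max\{P_X(x),\lambda^*\}} .
\]
By (\ref{e:race}), this is also the cost of the two-round race in which $\cX$ passes with probability $\min\{1,\lambda^*/P_X(x)\}$ and $\cY$ then announces. Hence $CI_i^2=\Phi(P)=CI_i$.

The upper bound in (c) is part of Theorem \ref{t:main}. For the lower bound, label the terminals so that $\max P_X\ge\max P_Y$. The largest column sum of $\sR(tP)$ is at most $1$ at $t_1=1/\max P_X$. It exceeds $1$ at $t_2=1/\min P_X$, since (a) fails. So it equals $1$ at some $t\in[t_1,t_2)$, and $\kappa_0=\sR(tP)$ is a corner. Since $t<t_2$, some row $x_0$ of $\kappa_0$ has sum below $1$. Some column $y_0$ also has sum below $1$, for otherwise (b) would hold with $\lambda^*=1/t$. Choose $\gamma$ so small that every corner within distance $\gamma$ of $\kappa_0$ is $\gamma$-regular.

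Let $\Pi$ be a decorrelating $r$-round protocol. Its final states lie in single rows or columns, where $\Phi=0$. Hence $I(X,Y\wedge\Pi)-\Phi(P)$ is the sum of the slacks in (\ref{e:split}) over all the splits made by $\Pi$.

Follow a transcript that has positive probability given $(X,Y)=(x_0,y_0)$, with states $\mu^0=P,\mu^1,\dots,\mu^r$. Apply Lemma \ref{l:step} repeatedly to get numbers $h_1,h_2,\dots$ and corners $\kappa_1,\kappa_2,\dots$, where $h_k$ and $\kappa_k$ depend only on the first $k$ messages. Stop as soon as $h_k=\gamma^3/8$ or $d(\kappa_k,\kappa_0)>\gamma$, and set all later $h_k$ to zero. We must stop by round $r$, because $\mu^r$ is not positive and so is attached to no corner. Under either stopping condition, $\sum_kh_k\ge\gamma^3/20$. By convexity,
\[
\sum_{k=1}^r h_k^3\ge\Big(\frac{\gamma^3}{20}\Big)^3\frac1{r^{2}} .
\]
Finally, $\mu^k_{x_0y_0}$ is $P_{x_0y_0}$ times the conditional probability of the first $k$ messages given $(x_0,y_0)$. Summing the bound of Lemma \ref{l:step} over all states therefore yields
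\[
I(X,Y\wedge\Pi)-\Phi(P)\ge\frac{\gamma^3P_{x_0y_0}}{24}\,\E\Big[\sum_kh_k^3\,\Big|\,X=x_0,Y=y_0\Big]\ge\frac{c_1}{r^2}.
\]
This proves (c). \qed

\subsection{Two examples}
First consider the ternary source
\[
P=\frac1{20}\begin{bmatrix}10&1&1\\1&2&1\\1&1&2\end{bmatrix}.
\]
It is nondegenerate and falls under case (c) of Theorem \ref{t:rounds}. For $\lambda\ge3/5$ we have $m(\lambda)=1$. For $7/40\le\lambda\le3/5$, the conditions (\ref{e:kkt}) hold with $e^{-u}=e^{-v}=(\alpha,1,1)$, where
\[
20\lambda=10\alpha^2+2\alpha,\qquad 20\,m(\lambda)=10\alpha^2+4\alpha+6,\qquad \tfrac12\le\alpha\le1 .
\]
For $\lambda\le7/40$, every row and column has sum $\lambda$, and $m(\lambda)=3\lambda$. Integration gives
\[
CI_i=\frac1{20}+\log\frac53+\frac3{10}\log2+\frac7{25}\log\frac{12}7\approx0.9197 .
\]
Thus $R_{SK}\approx0.725$ nats, against $R^1_{SK}\approx0.756$ nats for one message.

The second example is a check against a known result. Let $P=\left[\begin{smallmatrix}p&q\\q&0\end{smallmatrix}\right]$, with $p,q>0$ and $p+2q=1$. For $\lambda\le p+q$, the minimizer is $e^{-u}=e^{-v}=(\alpha,1)$ with $\lambda=p\alpha^2+q\alpha$. Theorem \ref{t:main} gives
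\[
R_{SK}=q+\frac{q^2}p\log\frac q{p+q}+p\log\frac{p+q}p .
\]
This is the information complexity of AND for this input distribution, found in \cite{BGPW13}. Its maximum, about $0.4827$ bits, is their constant for set disjointness.

\section{Discussion}\label{s:disc}

\subsection{A Growing Number of Rounds}
The formula stays valid if the terminals randomize and the number of rounds grows with $n$. By \cite[Theorem 1]{LCV17}, if the SK rate $I(X\wedge Y)$ is achievable in that model with total communication rate $R$, then there are protocols $\Pi_j$ with
\[
I(X\wedge Y|\Pi_j)\to0,\qquad \limsup_jI(X,Y\wedge\Pi_j)\le R+I(X\wedge Y).
\]
Let $P$ be nondegenerate, and let $\mathcal Q$ be the closure of the set of pmfs of the form $aPb$. Every $Q\in\mathcal Q$ vanishes wherever $P$ does, and satisfies
\[
Q_{xy}Q_{x'y'}P_{xy'}P_{x'y}=Q_{xy'}Q_{x'y}P_{xy}P_{x'y'} .
\]
So a product pmf in $\mathcal Q$ lies in one row or column, and has $\Phi=0$. By compactness, for each $\delta>0$ there is $K$ such that $\Phi(Q)\le\delta+K\,I_Q(X\wedge Y)$ on $\mathcal Q$. Then (\ref{e:key}) gives $R\ge\Phi(P)-I(X\wedge Y)$.

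\subsection{Degenerate Sources and Smaller Keys}
For a degenerate source, Theorem \ref{t:main} determines $R_{SK}$ only to within $\log k(P)$. The function $\Phi$ still has an exact meaning there. It is continuous, bounds $CI_i$ from above, and equals $CI_i$ on a dense set. Hence, for every $P$,
\[
\Phi(P)=\limsup_{P'\to P}CI_i(P').
\]
Any saving below $\Phi(P)$ thus depends on exact algebraic relations among the probabilities, and is lost under arbitrarily small perturbations.

Tyagi also asked for the largest SK rate when the communication rate is below $R_{SK}$. We do not answer that question here. The final states then need not be product pmfs, and we do not know an analogue of (\ref{e:V}).

\section*{Appendix}

\noindent{\it Proof of Lemma \ref{l:basic}:}

Let $g(z,\lambda)=\min_{t\ge0}\{ze^{-t}+\lambda t\}$. It equals $z$ for $z\le\lambda$, and $\lambda+\lambda\log(z/\lambda)$ otherwise. For $z\le\Lambda$,
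\begin{equation}\label{e:g}
\int_0^\Lambda\frac{g(z,\lambda)}\lambda\,d\lambda=2z+z\log\frac\Lambda z .
\end{equation}
For any pmf $Q$,
\[
g(1,\lambda)\le G_Q(\lambda)\le\sum_xg(Q_X(x),\lambda).
\]
The lower bound follows from $u_x+v_y\le\sum u+\sum v$, and the upper bound from the choice $v=0$. Integrating gives $0\le\Phi\le H(X)$. The bound by $H(Y)$ is symmetric.

Next, $|G_\mu(\lambda)-G_{\mu'}(\lambda)|\le\sum|\mu_{xy}-\mu'_{xy}|$. So $\Phi$ is continuous by dominated convergence, with dominating function $Ng(1,\lambda)/\lambda$.

Finally, write $\mu=tQ$ with $t=|\mu|$. Then $G_\mu(\lambda)=tG_Q(\lambda/t)$, and $G_Q=1$ on $[1,\infty)$. So the integral in (\ref{e:V}) equals $t[\Phi(Q)+2+\log(\Lambda/t)]$. Since $\sum\eta(\mu_{xy})=tH(Q)-t\log t$, (\ref{e:V}) follows. \qed

\medskip
\noindent{\it Proof of Lemma \ref{l:lattice}:}

For positive $a$ and $b$, the substitution $\alpha=ae^{-u}$, $\beta=be^{-v}$ gives
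\begin{equation}\label{e:E}
G_{a\mu b}(\lambda)=\lambda\sum_x\log a_x+\lambda\sum_y\log b_y+\min_{0<\alpha\le a,\ 0<\beta\le b}E_\lambda(\alpha,\beta),
\end{equation}
where
\[
E_\lambda(\alpha,\beta)=\sum_{x,y}\alpha_x\mu_{xy}\beta_y-\lambda\sum_x\log\alpha_x-\lambda\sum_y\log\beta_y .
\]
Given two pairs $(\alpha,\beta)$ and $(\alpha',\beta')$, use overlines and underlines for entrywise maxima and minima. The rearrangement inequality gives $\overline\alpha_x\underline\beta_y+\underline\alpha_x\overline\beta_y\le\alpha_x\beta_y+\alpha'_x\beta'_y$. Hence
\begin{equation}\label{e:uncross}
E_\lambda(\overline\alpha,\underline\beta)+E_\lambda(\underline\alpha,\overline\beta)\le E_\lambda(\alpha,\beta)+E_\lambda(\alpha',\beta').
\end{equation}

(i) By continuity we may assume that $a$ and $a'$ are positive. Take $b=\one$, and let $(\alpha,\beta)$ and $(\alpha',\beta')$ be minimizers for $a$ and $a'$. Then $(\overline\alpha,\underline\beta)$ is feasible for $\overline a$, and $(\underline\alpha,\overline\beta)$ is feasible for $\underline a$. The terms $\log a_x$ in (\ref{e:E}) cancel in $\Gamma$. So (\ref{e:uncross}) gives $\Gamma(\lambda)\ge0$.

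(ii) Write $(\alpha,\beta)\preceq(\alpha',\beta')$ if $\alpha\le\alpha'$ and $\beta\ge\beta'$. Suppose $(a,b)\preceq(a',b')$, and let $(\alpha,\beta)$ and $(\alpha',\beta')$ be minimizers for these two constraints. Then $(\underline\alpha,\overline\beta)$ is feasible for $(a,b)$, and $(\overline\alpha,\underline\beta)$ is feasible for $(a',b')$. By (\ref{e:uncross}), both are minimizers.

Taking $(a,b)=(a',b')$ shows that the compact set of minimizers has a greatest element $M(a,b,\lambda)$ for the order $\preceq$. The general case then shows that $M$ is order preserving in $(a,b)$.

Let $(\alpha,\beta)=M(\one,\one,\lambda)$ and $(\alpha',\beta')=M(\one,\one,t\lambda)$, with $t>1$. Up to additive constants, $E_{t\lambda}(t\,\cdot,\cdot)$ and $E_{t\lambda}(\cdot,t\,\cdot)$ both equal $tE_\lambda$. Therefore
\[
(\alpha'/t,\beta')=M(\one/t,\one,\lambda)\preceq(\alpha,\beta)\preceq M(\one,\one/t,\lambda)=(\alpha',\beta'/t).
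\]
This says that $\alpha\le\alpha'\le t\alpha$ and $\beta\le\beta'\le t\beta$, as required. At $\lambda=1$, a positive $u_x$ would give $\nu_X(x)<1$, contrary to (\ref{e:kkt}). So $u(1)=0$, and likewise $v(1)=0$. \qed

\medskip
\noindent{\it Proof of Lemma \ref{l:choquet}:}

We include the short argument for completeness. Replace $f(a)$ by $\E f\big((a_xe^{\epsilon Z_x})_x\big)$, where $Z$ has a smooth density of compact support. This preserves homogeneity and supermodularity, makes $f$ smooth on the open orthant, and recovers $f$ as $\epsilon\to0$.

For smooth $f$, supermodularity says that the Hessian has $f_{xx'}\ge0$ for $x\ne x'$. Homogeneity gives $\sum_{x'}f_{xx'}a_{x'}=0$. So for every vector $s$,
\[
\sum_{x,x'}f_{xx'}\,a_xs_x\,a_{x'}s_{x'}=-\frac12\sum_{x\ne x'}f_{xx'}\,a_xa_{x'}(s_x-s_{x'})^2\le0 .
\]
Thus $f$ is concave on the open orthant, and by continuity on its closure. \qed

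\medskip
\noindent{\it Proof of the Corollary to Theorem \ref{t:main}:}

Put $t_{xy}=\max\{P_X(x),P_Y(y)\}$ and $J=\E\log(1/t_{XY})$. The expectation in the corollary equals $J-I(X\wedge Y)$. So it suffices to show that $J-\log2\le\Phi(P)\le J+1$.

For the upper bound, take $u_x=\log^+(P_X(x)/\lambda)$ and $v_y=\log^+(P_Y(y)/\lambda)$. Each of $\sum u_x$ and $\sum v_y$ integrates to $1$ over $(0,1)$. Hence
\[
\Phi(P)\le\E\int_0^1\min\{1,\lambda/t_{XY}\}\,\frac{d\lambda}\lambda=J+1 .
\]

For the lower bound, put $s_{xy}=P_X(x)+P_Y(y)$. All row and column sums of the matrix $(P_{xy}/s_{xy})$ are at most $1$. So $\sum u_x+\sum v_y\ge\E[(u_X+v_Y)/s_{XY}]$, and therefore $G_P(\lambda)\ge\E[g(s_{XY},\lambda)/s_{XY}]$. Integrating with (\ref{e:g}) for $\Lambda=2$ gives $\Phi(P)\ge\E\log(1/s_{XY})\ge J-\log2$. \qed

\medskip
\noindent{\it Proof of Lemma \ref{l:step}:}

\emph{Normalizing $\mu$.} There are $t>0$ and $s\ge1$ such that $\hat\mu=\sR(t\mu)$ has largest column sum $1$ and $\kappa=\sC(s\hat\mu)$. If $\kappa=\sR(t\mu)$, take $s=1$. If $\kappa=\sC(t''\mu)$, choose $t\le t''$ so that $t\mu$ has largest column sum $1$. Then $t\mu\le\kappa$, so $\hat\mu=t\mu$, and we take $s=t''/t$. In both cases $\hat\mu\le\kappa$, and each column of $\hat\mu$ is proportional to that of $\kappa$. Hence
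\begin{equation}\label{e:reg}
\hat\mu_X(x_0)\le1-\gamma,\qquad \hat\mu_{xy}/\hat\mu_Y(y)\ge\gamma\quad\text{for all }x,y .
\end{equation}

\emph{Normalizing $\mu'$.} Let $t'$ be the least positive number such that either $\sR(t'\mu')$ has a column with sum $1$, or $t'\mu'_X(x_0)=1$. Then $1/t'\ge\mu'_{x_0y_0}$. The matrix $\tilde\mu=\sR(t'\mu')$ has column sums at most $1$, and $\tilde\mu=\sigma\hat\mu$ for some vector $\sigma\ge0$. Define
\[
h=\min\Big\{\gamma^3/8,\ \max_x(\sigma_x-1)^+\Big\}.
\]

\emph{The slack.} Apply (\ref{e:super}) to the vectors $t\one$ and $t'a$, with maximum $\overline a$ and minimum $\underline a$. We have $\overline a+\underline a=t\one+t'a$, together with $D\ge0$ and $D(t\one)=0$. So
\begin{equation}\label{e:DG}
t'D(a)=\ell\cdot\overline a+\ell\cdot\underline a-f(t\one)-f(t'a)\ge\int_0^\infty\frac{\Gamma(\lambda)}\lambda\,d\lambda .
\end{equation}

Let $\lambda\ge1$, and let $\xi$ be any of $t\mu$, $t'\mu'$ and $\underline a\mu$. Then $\sR\xi$ has column sums at most $1$. Scaling the rows of $\xi$ down to level $\lambda$ gives a matrix that is at most $\lambda\sR\xi$. So $v=0$ is optimal by (\ref{e:kkt}), and $G_\xi(\lambda)=\sum_xg(\xi_X(x),\lambda)$. This expression is a sum of functions of single rows. With $\overline\xi=\overline a\mu$, it follows that
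\[
\Gamma(\lambda)=\sum_xg(\overline\xi_X(x),\lambda)-G_{\overline\xi}(\lambda).
\]
In words, $\Gamma(\lambda)$ is the amount gained in (\ref{e:G}) for $\overline\xi$ by allowing $v\ne0$.

Take a column $y$ with $\hat\mu_Y(y)=1$. By (\ref{e:reg}), its sum in $\sR\overline\xi=\max(\hat\mu,\tilde\mu)$ is at least $\zeta:=1+\gamma h$. The same is true when the rows of $\overline\xi$ are scaled down only to a level $\lambda\ge1$. For $1\le\lambda\le\zeta$, the choice $v_y=\log(\zeta/\lambda)$ then shows that
\[
\Gamma(\lambda)\ge\zeta-\lambda-\lambda\log\frac\zeta\lambda\ge\frac{(\zeta-\lambda)^2}{2\zeta}.
\]
Since $\Gamma\ge0$ everywhere and $\zeta\le2$, the integral in (\ref{e:DG}) is at least $(\zeta-1)^3/(6\zeta^2)\ge(\gamma h)^3/24$. This proves the bound on $D(a)$.

\emph{The new corner.} Suppose $h<\gamma^3/8$. Then $\sigma\le1+h$, so $\tilde\mu_X(x_0)\le(1+h)(1-\gamma)<1$. By the choice of $t'$, some column $y'$ of $\tilde\mu$ has sum $1$. The weights $q_x=\hat\mu_{xy'}/\hat\mu_Y(y')$ sum to $1$, are at least $\gamma$, and satisfy $\sum_xq_x\sigma_x\ge1$. Hence $\sigma_x\ge1-h/\gamma\ge1/2$ for all $x$, and
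\[
d(\hat\mu,\tilde\mu)\le\delta:=2h/\gamma .
\]

Let $\rho(\tau)$ and $\tilde\rho(\tau)$ be the largest row sums of $\sC(\tau\hat\mu)$ and $\sC(\tau\tilde\mu)$. Both are continuous and nondecreasing in $\tau$, and $\rho(s)=1$. Since $d(\sC\xi,\sC\xi')\le2d(\xi,\xi')$ for positive matrices, $|\log\tilde\rho-\log\rho|\le2\delta$.

Column $y_0$ of $\kappa$ has entries at least $\gamma$ and sum at most $1-\gamma$. So it is not scaled down by $\sC$ for $\tau\le se^\gamma$. Looking only at the change in this column, we get, for $0\le\epsilon\le\gamma$,
\[
\rho(se^{\epsilon})\ge1+\gamma(e^\epsilon-1)\ge e^{\gamma\epsilon/2},\qquad
\rho(se^{-\epsilon})\le1-\gamma(1-e^{-\epsilon})\le e^{-\gamma\epsilon/2}.
\]
Thus $\tilde\rho(se^{-\epsilon})<1<\tilde\rho(se^\epsilon)$ whenever $4\delta/\gamma<\epsilon\le\gamma$. This range is nonempty because $h<\gamma^3/8$.

Since $\tilde\rho(1)\le1$, there is a least $s'\ge1$ with $\tilde\rho(s')=1$, and it satisfies $|\log(s'/s)|\le4\delta/\gamma$. The matrix $\kappa'=\sC(s'\tilde\mu)$ is a corner, and
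\[
d(\kappa,\kappa')\le2(\delta+4\delta/\gamma)\le20h/\gamma^2 .
\]
If $s'=1$, then $\kappa'=\sR(t'\mu')$. If $s'>1$, then all row sums of $\tilde\mu$ are below $1$, so $\tilde\mu=t'\mu'$ and $\kappa'=\sC(s't'\mu')$. In both cases $\mu'$ is attached to $\kappa'$. The statement for columns follows by transposition. \qed

\end{document}
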